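\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\bf\Large A Hilton--Milner theorem inside every hypergraph\\ larger than a star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hilton and Milner found the maximum size $M$ of a non-trivial intersecting $k$-graph on $n>2k$ vertices.
We prove a relative form of their theorem: every $k$-graph of density $p\ge k/n$, other than a star,
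contains a non-trivial intersecting subgraph with at least $(1-2/k)^2pM$ edges.
The density $k/n$ cannot be lowered, and the bound is asymptotically sharp when $k\to\infty$ and $n\ge(2+\delta)k$.

Mubayi and Verstra\"ete conjectured, and Liu proved, that for $d\ge k\ge4$ and $n\ge n_0(k,d)$ the star is the largest
$k$-graph with no non-trivial intersecting subgraph of size $d+1$. That proof needs $n$ to be at least exponential in $k$ and $d$.
We show that the true threshold is $\Theta(kd^{1/(k-3)})$, and we find the asymptotics of the extremal number for $d$ far beyond it.
The method also applies to $r$-wise-intersecting subgraphs.
\end{abstract}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$. We identify a $k$-graph $\cH\subset\binom{[n]}{k}$ with its edge set and call
$|\cH|/\binom nk$ its density. A star consists of all $k$-sets through one vertex, so its density is $k/n$.
The degree $\deg_{\cH}(R)$ of a set $R$ is the number of edges containing it, and $\Delta_j(\cH)$ is the largest degree of a $j$-set.
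Logarithms are natural, and $f\ll g$ means $f=o(g)$.

Let $r\ge2$. A hypergraph is $r$-wise-intersecting if any $r$ of its edges, not necessarily distinct, share a vertex.
For $r=2$ we just say intersecting. It is non-trivial if the intersection of all its edges is empty.
The basic example is
\[
\Big\{E\in\tbinom{[n]}{k}: [r-1]\subset E,\ E\cap\{r,\ldots,k+1\}\neq\emptyset\Big\}\cup\big\{[k+1]\setminus\{i\}: i\in[r-1]\big\},
\]
which has
\[
M_r=M_r(n,k):=\binom{n-r+1}{k-r+1}-\binom{n-k-1}{k-r+1}+r-1
\]
edges. Hilton and Milner \cite{HM} proved that for $n>2k$ a non-trivial intersecting $k$-graph on $[n]$ has at most $M_2$ edges.

A star has no non-trivial subgraph. Bollob\'as and Duchet \cite{BD} showed that for $r<k$ every larger $k$-graph has a
non-trivial $r$-wise-intersecting one; see \cite{FW} for a stability version.
The Erd\H{o}s--Chv\'atal Simplex Conjecture \cite{CH} says that for $n\ge(r+1)k/r$ one can be found with just $r+1$ edges.
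After much work, including \cite{FR,FF,MV,KL,CU}, a proof for all parameters was recently given by Huang \cite{HU}.
Mubayi and Verstra\"ete \cite{MV} asked whether larger subgraphs are forced as well.
They proved the following for $d<k$ and conjectured it for $d\ge k$, and Liu \cite{LIU} confirmed their conjecture.

\begin{theorem}[Mubayi and Verstra\"ete \cite{MV}, Liu \cite{LIU}]\label{THM-old}
Let $k\ge4$, $d\ge2$ and $n\ge n_0(k,d)$. The stars are the only largest $k$-graphs on $[n]$
with no non-trivial intersecting subgraph of size $d+1$.
\end{theorem}

Liu also proved the $r$-wise version for $k\ge r+2$, as a consequence of a theorem on certain unions of $\Delta$-systems.
He noted that his proof needs $n$ to be at least exponential in $k$ and $d$, and asked how small $n$ can be in that theorem.
In particular, the subgraphs found in this way have $O(\log n)$ edges.

In this paper we determine how large a non-trivial intersecting subgraph is really forced.
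Let $\omega_r(\cH)$ be the maximum size of a non-trivial $r$-wise-intersecting subgraph of $\cH$, or $0$ if there is none.
Our main result says that, as soon as $\cH$ is too large to be part of a star, it contains nearly its proportional share of $M_r$.

\begin{theorem}\label{THM-main}
Let $n>k>r\ge2$. Suppose that $\cH\subset\binom{[n]}{k}$ has density $p\ge k/n$ and is not a star. Then
\[
\omega_r(\cH)\ge\frac{(k-r)^2}{k(k-r+2)}\,pM_r
\qquad\text{and}\qquad
\omega_r(\cH)>\binom{n-r-1}{k-r-1}.
\]
In particular, $\omega_2(\cH)\ge(1-2/k)^2pM_2$.
\end{theorem}

A random copy of the basic example contains $pM_r$ edges of $\cH$ on average.
The difficulty is that these edges may have a common vertex, as they always do when $\cH$ is a star.

Let $\ex_r(n,k,d)$ be the maximum size of a $k$-graph on $[n]$ with no non-trivial $r$-wise-intersecting subgraph of size $d+1$.
Every non-trivial $k$-graph has a set of at most $k+1$ edges with empty intersection: take one edge and, for each of its vertices, an edge missing it.
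So for $d\ge k$ the condition on $\cH$ is simply $\omega_r(\cH)\le d$.

\begin{corollary}\label{COR-threshold}
Let $d\ge k\ge r+2\ge 4$ and $n\ge kd^{1/(k-r-1)}$. Then $\ex_r(n,k,d)=\binom{n-1}{k-1}$, and only stars are extremal.
Moreover, for $d\ge k\ge4$ the least $n_0(k,d)>k$ for which Theorem \ref{THM-old} holds is $\Theta(kd^{1/(k-3)})$,
with absolute implied constants.
\end{corollary}

For large $k$ there is a sharp transition from stars to random hypergraphs at
\[
d_0:=\frac kn M_r .
\]

\begin{theorem}\label{THM-large-k}
Fix $r\ge2$ and $\delta>0$. If $k\to\infty$, $n\ge(r+\delta)k$ and $k\le d\le M_r$, then
\[
\ex_r(n,k,d)=(1+o(1))\max\left\{\binom{n-1}{k-1},\ \frac{d}{M_r}\binom nk\right\}.
\]
Moreover, for large $k$, only stars are extremal if $d\le(1-\delta)d_0$, and stars are not extremal if $d\ge(1+\delta)d_0$.
\end{theorem}

For fixed $k$ the number $d_0$ has order $n^{k-r-1}$, and above this order we again get the exact constant. Put
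\[
c_{k,2}=k\qquad\text{and}\qquad c_{k,r}=\max\{r+1,\,k-r+1\}\quad\text{for } r\ge3.
\]

\begin{theorem}\label{THM-fixed-k}
Fix $r\ge2$ and $k\ge r+2$, and let $n\to\infty$.
\begin{itemize}
\item[(1)] If $n^{k-r-1}\ll d\ll n^{k-r}$, or if $r=2$ and $n^{k-3}\ll d\le M_2$, then
\[
\ex_r(n,k,d)=(1+o(1))\frac{(k-r)!}{c_{k,r}\,k!}\,dn^r.
\]
\item[(2)] If $\binom{n}{k-3}\le d\le n^{k-2}/\log^2n$, then
$\displaystyle \ex_2(n,k,d)=\frac{dn^2}{k^2(k-1)}+\Theta(n^{k-1})$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} The last term in (2) is positive, so there is no $k\ge4$ for which the factor $(1-2/k)^2$ in
Theorem \ref{THM-main} can be replaced by $1$. For $r=2$, fixed $k\ge4$ and large $n$, Theorem \ref{THM-main} and
Proposition \ref{PROP-mixed} show that stars stop being extremal between $d=(1-2/k)^2d_0$ and $d=d_0$.
We do not determine the exact constant in this window.

\medskip
Finally, we prove a stability theorem that needs no assumption on the size of $\cH$.

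\begin{theorem}\label{THM-stability}
There is an absolute constant $C$ such that for $n>2k\ge8$ every $\cH\subset\binom{[n]}{k}$ has a vertex that lies in all but at most
\[
\frac{k}{k-1}\cdot\frac{\omega_2(\cH)}{M_2}\binom nk+C\left(\frac{\log k}{k}+\frac kn\right)\binom{n-1}{k-1}
\]
of its edges.
\end{theorem}

The proof of Theorem \ref{THM-main} does not use $\Delta$-systems.
Its starting point, the $(k-1)$-sets of degree one, comes from \cite{BO,BD}.
Setting them aside and studying the links is an idea of Frankl \cite{FR} and of Mubayi and Verstra\"ete \cite{MV},
and our summation over links follows Currier \cite{CU} (see also \cite{HU}).
The new ingredient is Lemma \ref{LEMMA-two-types}, which uses the spectrum of the Kneser graph to count the non-edges
of a link that is partly star-like and partly spread out.

Section 2 contains the constructions. Section 3 contains the lemmas on links, and the results above are proved in Section 4.

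\section{Constructions}
Any two edges of a non-trivial $r$-wise-intersecting hypergraph share at least $r-1$ vertices (see \cite{OV,BL}).
Otherwise we could add one edge missing each shared vertex and get at most $r$ edges with empty intersection.
Call a hypergraph with this pairwise property $(r-1)$-intersecting. Let
\[
A_r=(r+1)\binom{n-r}{k-r}-r\binom{n-r-1}{k-r-1}
\]
be the number of $k$-subsets of $[n]$ with at least $r$ elements in $[r+1]$, and put $M_r^*=\max\{M_r,A_r\}$.
By the Hilton--Milner theorem, $M_2^*=M_2$ for $n>2k$. We use two known results.

\begin{theorem}\label{THM-cited}
Let $k>r\ge2$ and $n>r(k-r+2)$.
\begin{itemize}
\item[(1)] {\rm (Ahlswede and Khachatrian \cite{AK})} An $(r-1)$-intersecting $k$-graph on $[n]$ whose edges have empty intersection has at most $M_r^*$ edges.
\item[(2)] {\rm (Balogh, Das, Delcourt, Liu and Sharifzadeh \cite[Proposition 4.1]{BDDLS})} There are at most $\binom nk^{4^k}$ maximal $(r-1)$-intersecting $k$-graphs on $[n]$.
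\end{itemize}
\end{theorem}

Our first construction is random, and is analysed by a union bound as in \cite{BDDLS}.

\begin{proposition}\label{PROP-random}
For every $0<\epsilon<1/2$ there is a constant $C_\epsilon$ with the following property.
If $k>r\ge2$, $n>r(k-r+2)$ and $C_\epsilon4^kk\log n\le d\le M_r^*$, then
$\ex_r(n,k,d)\ge(1-2\epsilon)\frac{d}{M_r^*}\binom nk$.
\end{proposition}
\begin{proof}
Put each $k$-set into $\cH$ independently with probability $q=(1-\epsilon)d/M_r^*$.
If $\omega_r(\cH)>d$, then $\cH$ has more than $d$ edges in some maximal $(r-1)$-intersecting $k$-graph with empty intersection.
By Theorem \ref{THM-cited} and Chernoff's inequality, this has probability at most $\exp(4^kk\log n-\epsilon^2d/2)$.
The probability that $|\cH|<(1-\epsilon)q\binom nk$ is at most $\exp(-\epsilon^2d/4)$.
These two bounds sum to less than $1$ when $C_\epsilon$ is large.
\end{proof}

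For fixed $k$ we need the following standard kernel argument (compare \cite{OV}).

\begin{lemma}\label{LEMMA-kernel}
Let $k>r\ge2$, let $\cF$ be a non-trivial $r$-wise-intersecting $k$-graph, and let $\cB$ be the family of $r$-sets
of degree greater than $k\Delta_{r+1}(\cF)$. Then
\[
|\cF|\le|\cB|\,\Delta_r(\cF)+k^22^k\Delta_{r+1}(\cF).
\]
If $|\cB|>r+1$, then $\cB=\{T\cup\{u\}:u\in U\}$ for some $(r-1)$-set $T$ and some $U$ disjoint from $T$,
and for every $i\in T$ some $E_i\in\cF$ contains $(T\cup U)\setminus\{i\}$ but not $i$.
\end{lemma}
\begin{proof}
Fix $E_0\in\cF$, and for each $(r-1)$-set $Q\subset E_0$ fix an edge $E_Q\not\supset Q$.
Every edge contains some such $Q$. It shares $r-1$ vertices with $E_Q$, so it also contains a vertex of $E_Q\setminus Q$.
Thus every edge contains one of at most $k2^k$ fixed $r$-sets, which gives the inequality.

If $R\in\cB$ and $|Y|\le k$, then some edge contains $R$ and avoids $Y\setminus R$.
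Taking $Y$ to be an edge shows that $R$ shares at least $r-1$ vertices with every edge.
Taking $Y\in\cB$ then shows that $\cB$ is $(r-1)$-intersecting.
Such a family of $r$-sets either lies inside an $(r+1)$-set or has a common $(r-1)$-subset $T$.
In the second case any edge missing $i$ can serve as $E_i$.
\end{proof}

The next construction is a variant of the constant weight codes of Graham and Sloane \cite{GS}.

\begin{proposition}\label{PROP-sum}
Fix $r\ge2$ and $k\ge r+2$. If $n^{k-r-1}\ll d\ll n^{k-r}$, then $\ex_r(n,k,d)\ge(1-o(1))\frac{(k-r)!}{c_{k,r}k!}dn^r$.
\end{proposition}
\begin{proof}
Fix $\epsilon>0$ and let $s=\big\lceil(1+\epsilon)c_{k,r}n^{k-r}/((k-r)!\,d)\big\rceil$, so that $1\ll s\ll n$.
Label each vertex of $[n]$ by its residue modulo $s$. Let $\cH$ consist of the $k$-sets whose labels are distinct and sum to $0$.
Then $|\cH|=(1+o(1))n^k/(k!\,s)$, and $\Delta_j(\cH)\le n^{k-j-1}\lceil n/s\rceil/(k-j)!$ for $j\le k-1$.

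Apply Lemma \ref{LEMMA-kernel} to a non-trivial $r$-wise-intersecting $\cF\subset\cH$. We claim that $|\cB|\le c_{k,r}$.
Since $c_{k,r}\ge r+1$, we may assume that $|\cB|>r+1$. Then $|\cB|=|U|\le k-r+2$ because $|E_i|=k$, and this settles the case $r=2$.
Suppose that $r\ge3$ and $|U|=k-r+2$, and take distinct $i,j\in T$.
Both $(T\cup U)\setminus\{i\}$ and $(T\cup U)\setminus\{j\}$ are edges, so $i$ and $j$ have the same label.
This is impossible, since $T$ lies in an edge.

Hence $|\cF|\le(c_{k,r}+o(1))n^{k-r}/((k-r)!\,s)\le d$ for large $n$. Now let $\epsilon\to0$.
\end{proof}

Our last construction combines a random hypergraph with $k$ small stars.

\begin{proposition}\label{PROP-mixed}
Fix $k\ge4$. If $n$ is large and $\binom{n}{k-3}\le d\le n^{k-2}/\log^2n$, then
\[
\ex_2(n,k,d)\ge\frac{dn^2}{k^2(k-1)}+k^{1-k}\binom{n}{k-1}.
\]
\end{proposition}
\begin{proof}
Let $N=\lfloor n/k\rfloor-1$. Take disjoint $N$-sets $V_1,\ldots,V_k$ and $k$ further vertices $z_1,\ldots,z_k$. Define $q$ by
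\[
(k-1)qN^{k-2}=d-\left(1+\frac1k\right)\binom{N}{k-3},
\]
so that $0<q=O(1/\log^2n)$. Let $\cG$ contain each transversal of $V_1,\ldots,V_k$ independently with probability $q$.
Since $\sqrt{d\log n}=o(n^{k-3})$, Chernoff's inequality gives an outcome with
\[
|\cG|\ge qN^k-o(n^{k-1}),\qquad \Delta_2(\cG)\le qN^{k-2}+o(n^{k-3}),\qquad \Delta_3(\cG)=o(n^{k-3}).
\]
Form $\cH$ by adding to $\cG$, for each $i\in[k]$, all $k$-subsets of $V_i\cup\{z_i\}$ that contain $z_i$. Then
\[
|\cH|\ge\frac{dn^2}{k^2(k-1)}+\left(k-\Big(1+\frac1k\Big)(k-2)-o(1)\right)\frac{N^{k-1}}{(k-1)!}.
\]
The bracket tends to $1+2/k$, so $\cH$ has enough edges.

Let $\cF\subset\cH$ be non-trivial intersecting, and put $\cF_0=\cF\cap\cG$ and $\cF_1=\cF\setminus\cG$.
We may assume that all edges of $\cF_1$ lie in $V_1\cup\{z_1\}$; in particular $\cF_0\ne\emptyset$.
Each edge of $\cF_0$ has one vertex in $V_1$, and this vertex lies in all edges of $\cF_1$.
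These vertices are not all equal, because $\cF$ is non-trivial. Hence $|\cF_1|\le\binom{N}{k-3}$.

If the edges of $\cF_0$ have a common vertex $x$, then $x\notin V_1$ and there is an edge $F\in\cF_1$.
Each edge of $\cF_0$ contains $x$ and a vertex of $F\cap V_1$, so $|\cF_0|\le(k-1)\Delta_2(\cG)$.
Otherwise apply Lemma \ref{LEMMA-kernel} to $\cF_0$.
Either $|\cB|\le3\le k-1$, or $T=\{x\}$ and $U$ is a subset of an edge of $\cG$ avoiding the part of $x$, so again $|\cB|\le k-1$.
In every case
\[
|\cF|\le(k-1)qN^{k-2}+\binom{N}{k-3}+o(n^{k-3})\le d.\qedhere
\]
\end{proof}

\section{Lemmas}
Let $\cH\subset\binom{[n]}{k}$. Call a vertex $u$ of an edge $E$ \emph{critical} in $E$ if $\deg_{\cH}(E\setminus\{u\})=1$.
The first lemma is known \cite{BO,CU}. We include a proof, following \cite{HU} for the second part.

\begin{lemma}\label{LEMMA-critical}
Let $n>k\ge2$ and $|\cH|\ge\binom{n-1}{k-1}$. There are at most $|\cH|$ pairs $(u,E)$ with $u$ critical in $E$.
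If every edge has a critical vertex, then $\cH$ is a star.
\end{lemma}
\begin{proof}
These pairs correspond to the $(k-1)$-sets of degree one. Each such set lies in $n-k$ non-edges, and each non-edge contains at most $k$ of them.
So their number is at most $\frac{k}{n-k}\binom{n-1}{k}=\binom{n-1}{k-1}\le|\cH|$.

If every edge has a critical vertex, then equality holds throughout.
Thus $|\cH|=\binom{n-1}{k-1}$, each edge has exactly one critical vertex, and every $(k-1)$-subset of a non-edge has degree one.
Let $u$ be critical in $E$, and take $v\in E\setminus\{u\}$ and $y\notin E$.
The set $E\setminus\{v\}$ has degree at least two, so $E'=(E\setminus\{v\})\cup\{y\}$ is an edge.
The set $E'\setminus\{u\}$ lies in the non-edge $(E\setminus\{u\})\cup\{y\}$, so $u$ is critical in $E'$.
Repeating such exchanges shows that every $k$-set containing $u$ is an edge.
\end{proof}

The link of a set $T$ is $\cH(T)=\{E\setminus T: T\subset E\in\cH\}$, a hypergraph on $[n]\setminus T$.
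For a hypergraph $\cL$ and $F\in\cL$, let $\cL[F]$ be the set of edges of $\cL$ that meet $F$, including $F$ itself.

\begin{lemma}\label{LEMMA-lift}
Let $k>r\ge2$ and $E\in\cH$. Let $T$ be a set of $r-1$ non-critical vertices of $E$, and put $\cL=\cH(T)$ and $F=E\setminus T$.
\begin{itemize}
\item[(1)] If the edges of $\cL[F]$ have no common vertex, then $\omega_r(\cH)\ge|\cL[F]|+r-1$.
\item[(2)] If $E$ has no critical vertex, then the edges of $\cL[F]$ have no common vertex.
\end{itemize}
\end{lemma}
\begin{proof}
For each non-critical $v\in E$ choose an edge $E_v$ with $E_v\cap E=E\setminus\{v\}$.

For (1), consider $\{T\cup F':F'\in\cL[F]\}\cup\{E_i:i\in T\}$. It has $|\cL[F]|+r-1$ edges, and their intersection is empty.
Choose any $r$ of them. If some $E_i$ is not chosen, then all chosen edges contain $i$.
Otherwise at most one set $T\cup F'$ is chosen, and all chosen edges contain $F\cap F'\ne\emptyset$ (take $F'=F$ if there is none).

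For (2), a common vertex $v$ would lie in $F$. But $E_v\setminus T$ misses $v$, and it belongs to $\cL[F]$ because $|F|\ge2$.
\end{proof}

In the rest of this section $m>\ell\ge2$ and $\cL$ is an $\ell$-graph on an $m$-set $V$. Put
\[
h=\binom m\ell-\binom{m-\ell}{\ell}=\sum_{i=1}^{\ell}\binom{m-i}{\ell-1},
\qquad
\lambda=\begin{cases}\binom{m-\ell-2}{\ell-2}&\text{if } m\ge2\ell,\\ 0&\text{if } m<2\ell.\end{cases}
\]
Thus $h$ is the number of $\ell$-subsets of $V$ that meet a given one, and the last term of the sum satisfies
\begin{equation}\label{EQ-lambda}
\binom{m-\ell}{\ell-1}=\frac{m-\ell}{\ell-1}\binom{m-\ell-1}{\ell-2}\ge\frac{m-\ell}{\ell-1}\,\lambda .
\end{equation}
Given $t\ge0$, we single out two kinds of edges:
\begin{align*}
\cP=\cP(\cL)&=\{F\in\cL: |\cL[F]|\le t\},\\
\cS=\cS(\cL)&=\{F\in\cL: |\cL[F]|>t\text{ and the edges of }\cL[F]\text{ have a common vertex}\}.
\end{align*}
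Let $\cX$ be the family of sets in $\binom V\ell\setminus\cL$ that meet some member of $\cP$.

\begin{lemma}\label{LEMMA-spectral}
We have $(t+\lambda)|\cX|\ge(h-t)|\cP|$. In particular, $|\cP|\le\frac{t+\lambda}{h+\lambda}\binom m\ell$.
\end{lemma}
\begin{proof}
We may assume that $\cP\neq\emptyset$ and $t<h$.
Let $K$ be the matrix indexed by $\binom V\ell$ whose $(F,G)$ entry is $1$ if $F\cap G\neq\emptyset$ and $0$ otherwise.
If $m<2\ell$, then $K$ is the all-ones matrix $J$.
If $m\ge2\ell$, then $J-K$ is the adjacency matrix of the Kneser graph.
Its eigenvalues on the vectors orthogonal to the constants are $(-1)^j\binom{m-\ell-j}{\ell-j}$ for $1\le j\le\ell$ (see \cite{LO}),
and the largest of these is $\lambda$.
In both cases $B=K+\lambda I$ is positive semidefinite, with non-negative entries and row sums $h+\lambda$.

Let $f$ and $g$ be the indicator vectors of $\cP$ and $\cX$, and put $a=f^{\top}Bf>0$ and $b=f^{\top}Bg$.
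Of the $h$ sets meeting a member of $\cP$, at most $t$ are in $\cL$ and the others are in $\cX$. Hence
\[
a\le(t+\lambda)|\cP|\qquad\text{and}\qquad b\ge(h-t)|\cP|.
\]
Since $\cP$ and $\cX$ are disjoint, $b+g^{\top}Bg\le(h+\lambda)|\cX|$.
The Cauchy--Schwarz inequality for $B$ gives $g^{\top}Bg\ge b^2/a$. Therefore
\[
(h+\lambda)|\cX|\ge b\left(1+\frac ba\right)\ge(h-t)|\cP|\cdot\frac{h+\lambda}{t+\lambda}.
\]
The second statement follows because $|\cX|\le\binom m\ell-|\cP|$.
\end{proof}

The edges in $\cS$ also force non-edges. The next lemma shows that these overlap very little with the non-edges forced by $\cP$.

\begin{lemma}\label{LEMMA-two-types}
If $t\ge1$, then
\[
\ell\left(\binom m\ell-|\cL|\right)\ge(m-\ell)|\cS|+(\ell-1)\frac{h-t}{t+\lambda}|\cP|.
\]
\end{lemma}
\begin{proof}
For $F\in\cS$ fix a common vertex $c_F\in F$ of the edges of $\cL[F]$. Every edge meeting $F$ contains $c_F$, so
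\begin{equation}\label{EQ-nested}
\cL[F]\subset\cL[F']\qquad\text{whenever } F\in\cS \text{ and } F'\in\cL[F].
\end{equation}
In particular, every member of $\cS$ is disjoint from every member of $\cP$.

For $F\in\cS$ and $y\in V\setminus F$ form the set $G=(F\setminus\{c_F\})\cup\{y\}$.
It meets $F$ and misses $c_F$, so it is a non-edge.
The pair $(G,y)$ determines $F$, because any edge containing $G\setminus\{y\}$ meets $F$, hence contains $c_F$, and hence equals $F$.
So each non-edge $G$ is formed at most $\ell$ times.
If $G\in\cX$, then $G$ has a vertex lying in a member of $\cP$. This vertex is not in $F$, so it must be $y$,
and $G$ is formed at most once. Consequently
\[
(m-\ell)|\cS|\le\ell\left(\binom m\ell-|\cL|\right)-(\ell-1)|\cX|,
\]
and Lemma \ref{LEMMA-spectral} completes the proof.
\end{proof}

\section{Proofs}
We start with the main theorem.

\begin{proof}[Proof of Theorem \ref{THM-main}]
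Let $\ell=k-r+1$, $m=n-r+1$ and $t=\omega_r(\cH)-r+1$. The link of each $(r-1)$-set is an $\ell$-graph on $m$ vertices, and $m-\ell=n-k$.
By Lemma \ref{LEMMA-critical}, some edge has no critical vertex.
Applying Lemma \ref{LEMMA-lift} to it, we see that $t\ge1$ and that $\cP(\cH(T))\ne\emptyset$ for some $T$. Put
\[
P=\sum_{|T|=r-1}|\cP(\cH(T))|>0,\qquad S=\sum_{|T|=r-1}|\cS(\cH(T))|.
\]
If $T$ consists of $r-1$ non-critical vertices of an edge $E$, then $E\setminus T$ lies in $\cP(\cH(T))\cup\cS(\cH(T))$ by Lemma \ref{LEMMA-lift}(1).
Each critical vertex of $E$ rules out $\binom{k-1}{r-2}$ choices of $T$. So Lemma \ref{LEMMA-critical} gives
\[
P+S\ge\binom{k}{r-1}|\cH|-\binom{k-1}{r-2}|\cH|=\frac\ell k\binom{k}{r-1}|\cH|.
\]
There are $\frac{1-p}{p}|\cH|$ non-edges of $\cH$, and each gives a non-edge in exactly $\binom{k}{r-1}$ links.
Summing Lemma \ref{LEMMA-two-types} over all links, we obtain
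\[
(n-k)S+(k-r)\frac{h-t}{t+\lambda}P\le\ell\binom{k}{r-1}\frac{1-p}{p}|\cH|\le\frac{k(1-p)}{p}(S+P).
\]
The assumption $p\ge k/n$ says exactly that $k(1-p)/p\le n-k$. We may therefore drop the terms with $S$ and divide by $P$, which gives
$\frac{h-t}{t+\lambda}\le\frac{k(1-p)}{(k-r)p}$. Equivalently,
\[
t\ge\beta h-(1-\beta)\lambda,\qquad\text{where }\ \beta=\frac{(k-r)p}{k-rp}.
\]
Clearly $(1-r/k)p\le\beta\le1$. Since $\beta$ increases with $p$, we also have $\beta\ge\frac{k-r}{n-r}=\frac{\ell-1}{m-1}$.
Now (\ref{EQ-lambda}) gives $(1-\beta)\lambda\le\beta\binom{m-\ell}{\ell-1}$, and hence
\begin{equation}\label{EQ-t}
t\ge\beta\sum_{i=1}^{\ell-1}\binom{m-i}{\ell-1}.
\end{equation}
The first term alone gives $\omega_r(\cH)>t\ge\binom{m-2}{\ell-2}=\binom{n-r-1}{k-r-1}$. Finally,
\begin{equation}\label{EQ-M}
M_r-r+1=\sum_{i=1}^{\ell+1}\binom{m-i}{\ell-1},
\end{equation}
and the terms are non-increasing. So (\ref{EQ-t}) yields $t\ge\beta\frac{\ell-1}{\ell+1}(M_r-r+1)$, and
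\[
\omega_r(\cH)\ge\beta\,\frac{\ell-1}{\ell+1}M_r\ge\frac{(k-r)^2}{k(k-r+2)}\,pM_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR-threshold}]
The first statement follows from Theorem \ref{THM-main}, since $\binom{n-r-1}{k-r-1}\ge(n/k)^{k-r-1}\ge d$.

Let $r=2$ and $y=d^{1/(k-3)}$. It remains to show that $n_0(k,d)=\Omega(ky)$.
As $n_0>k$, we may assume that $y$ exceeds a large absolute constant. Let $n=\lfloor ky/400\rfloor>2k$.
Using $M_2\le k\binom{n-2}{k-2}$ and $2k\le8^{k-3}$, we get
\[
\frac knM_2\le2k\binom{n}{k-3}\le\left(\frac{32en}{k}\right)^{k-3}\le\frac d4 .
\]
Also $d=y^{k-3}\ge C_{1/4}4^kk\log n$ when $y$ is large. If $d\le M_2$, then Proposition \ref{PROP-random} gives
$\ex_2(n,k,d)\ge2\binom{n-1}{k-1}$. If $d>M_2$, then $\ex_2(n,k,d)=\binom nk$. In both cases $n_0(k,d)>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-large-k}]
The upper bound and the statement for $d\le(1-\delta)d_0$ follow from Theorem \ref{THM-main}.
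For $d<d_0$ the lower bound is given by a star. For $d\ge d_0$ it follows from Proposition \ref{PROP-random} once we check two facts,
and it implies the statement for $d\ge(1+\delta)d_0$.

First, $d_0\gg4^kk\log n$. Indeed, with $j=k-r-1$ we have
\[
d_0\ge\frac kn\binom{n-r}{k-r}\ge\binom{n-r-1}{j}\ge\left(\frac{n}{2k}\right)^{j}\binom{2j}{j}\ge\left(\frac{n}{2k}\right)^{j}\frac{4^j}{2j+1},
\]
and $(n/2k)^j\gg k^2\log n$ because $n/2k\ge1+\delta/2$.

Second, $M_r^*=M_r$ for large $k$. To see this, pass to a subsequence on which $k/n\to x\in[0,1/r)$.
Then $A_r/\binom{n-r}{k-r}\to r+1-rx$, while (\ref{EQ-M}) gives
\[
\liminf M_r\Big/\binom{n-r}{k-r}\ge\sum_{i\ge0}(1-x)^i .
\]
This sum is infinite if $x=0$. Otherwise it exceeds $r+1-rx$ by $(1-x)(1-rx)/x>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-fixed-k}]
The lower bounds are Propositions \ref{PROP-sum} and \ref{PROP-mixed}, together with Proposition \ref{PROP-random} for $r=2$,
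where $M_2=(k+o(1))\binom{n}{k-2}$. It remains to prove that $\omega_r(\cH)\le d$ implies
\begin{equation}\label{EQ-fixed}
|\cH|\le\frac{(k-r)!}{c_{k,r}\,k!}\,dn^r+O(n^{k-1}).
\end{equation}
Let $\cH_0$ be the set of edges of $\cH$ with no critical vertex. Then $|\cH\setminus\cH_0|\le\binom{n}{k-1}$, and we may assume that $\cH_0\ne\emptyset$.
Write $w(R)=\deg_{\cH_0}(R)$ and $D=d+k^2\binom{n}{k-r-1}$.
Call a family $\cB$ of at most $k$ sets of size $r$ \emph{light} if at most $d$ edges of $\cH_0$ contain a member of $\cB$.
By inclusion--exclusion, a light family satisfies $\sum_{R\in\cB}w(R)\le D$.

Let $E\in\cH_0$. For each $(r-1)$-set $T\subset E$ the family $\{T\cup\{v\}:v\in E\setminus T\}$ is light, by Lemma \ref{LEMMA-lift}.
For each $(r+1)$-set $Q\subset E$ the family $\binom Qr$ is also light.
Indeed, the edges of $\cH$ with at least $r$ vertices in $Q$ are $r$-wise-intersecting.
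They have no common vertex, since they include $E$ and, for every $v\in E$, an edge meeting $E$ in exactly $E\setminus\{v\}$.
Averaging over $T$ and over $Q$, we find that the mean of $w(R)$ over $R\in\binom Er$ is at most $D/c$, where $c=\max\{r+1,k-r+1\}$.
By the Cauchy--Schwarz inequality,
\[
\binom kr^2|\cH_0|^2\Big/\binom nr\le\sum_{|R|=r}w(R)^2=\sum_{E\in\cH_0}\ \sum_{R\in\binom Er}w(R)\le\binom kr|\cH_0|\frac Dc .
\]
This proves (\ref{EQ-fixed}) for $r\ge3$.

Now let $r=2$. We claim that $\{\{x,v\}:v\in E\setminus\{x\}\}$ is light for all $E\in\cH_0$ and $x\in[n]$.
For $x\in E$ this was shown above. For $x\notin E$, the edge $E$ and the edges of $\cH_0$ that contain $x$ and meet $E$ form an intersecting family.
If it is non-trivial, we are done. Otherwise its edges other than $E$ all contain one pair $\{x,u\}$.
We have $w(\{x,u\})\le d$, since every pair inside an edge of $\cH_0$ belongs to a light family. This proves the claim.
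Summing over $x$ gives $(k-1)\sum_{v\in E}w(\{v\})\le nD$, and summing over $E$ gives
\[
(k-1)\frac{k^2|\cH_0|^2}{n}\le(k-1)\sum_{v\in[n]}w(\{v\})^2\le nD|\cH_0| .
\]
So $|\cH_0|\le Dn^2/(k^2(k-1))$, which proves (\ref{EQ-fixed}) for $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-stability}]
Use the notation of Section 3 for the links of vertices, with $m=n-1$, $\ell=k-1$ and $t=\max\{\omega_2(\cH)-1,0\}$.
Write $\cP_x=\cP(\cH(\{x\}))$ and $\cS_x=\cS(\cH(\{x\}))$. Put
\[
s=\binom{n-1}{k-1},\qquad \sigma=\binom{n-2}{k-2},\qquad \eta=\min\left\{\frac12,\frac{\log k}{k-3}\right\},
\]
and note that $n\sigma\le ks$. All implied constants below are absolute.

Split $\cS_x$ into classes according to the family $\cL[F]$, where $\cL=\cH(\{x\})$.
By (\ref{EQ-nested}), which holds for all $t\ge0$, different classes are vertex-disjoint.
The members of a class have a common vertex, so a class on $z$ vertices has at most $\binom{z-1}{k-2}\le(z/m)^{k-2}\sigma$ members.
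Call a class big if $z>(1-\eta)m$. Then $\cS_x$ has at most one big class, and its other classes have at most
$(1-\eta)^{k-3}\sigma=O(\sigma/k)$ members in total.

Let $W$ be the set of vertices $x$ with a big class. For $x\in W$ let $V_x$ be the vertex set of that class.
By the definition of $\cS_x$, there is a vertex $c(x)\in V_x$ such that
\begin{equation}\label{EQ-centre}
\text{every edge of $\cH$ that contains $x$ and meets $V_x$ contains $c(x)$.}
\end{equation}
Let $u$ be a most frequent value of $c$ on $W$, or any vertex if $W=\emptyset$.
We count the pairs $(x,E)$ with $x\in E\in\cH$ and $u\notin E$.
\begin{itemize}
\item[(a)] The vertex $x$ is critical in $E$ for at most $\binom{n}{k-1}=O(s)$ pairs.
\item[(b)] The edge $E$ has a $(k-2)$-subset of degree one for at most $k\binom{n}{k-2}=O(k^2s/n)$ pairs.
\item[(c)] By Lemma \ref{LEMMA-spectral}, $E\setminus\{x\}\in\cP_x$ for at most $ns(t+\lambda)/h$ pairs.
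We have $h\ge(n-k)\lambda$ by (\ref{EQ-lambda}) and $h\ge\frac{k-1}{k}(M_2-1)$ by (\ref{EQ-M}).
Since $\omega_2(\cH)\le M_2$, the number of these pairs is at most
$k\binom nk\cdot\frac{k}{k-1}\cdot\frac{\omega_2(\cH)}{M_2}+O(s)$.
\item[(d)] The set $E\setminus\{x\}$ lies in a class of $\cS_x$ that is not big for $O(n\sigma/k)=O(s)$ pairs.
\end{itemize}
By Lemma \ref{LEMMA-lift}(1), in every remaining pair $E\setminus\{x\}$ lies in the big class of $\cS_x$, so $x\in W$ and $c(x)\neq u$.
For such $x$ define
\[
Y_x=\{y\in W:\ x\in V_y,\ y\ne c(x),\ c(y)\notin\{x,c(x)\}\}.
\]
Suppose that $E$ contains some $y\in Y_x$. Then $y\in V_x$, and the vertices $x,y,c(x),c(y)$ are distinct.
By (\ref{EQ-centre}), every edge containing $x$ and $y$ contains $c(x)$ and $c(y)$.
So $E\setminus\{c(x),c(y)\}$ has degree one, and the pair was counted in (b).
Thus $E$ contains $x$ and $c(x)$ and avoids $Y_x$, and there are at most $\sigma\exp(-(k-2)|Y_x|/n)$ choices for $E$.

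Call $x$ exceptional if more than $|W|/4$ vertices $y\in W$ satisfy $x\notin V_y$ or $c(y)=x$.
Each $y$ satisfies this for at most $\eta n+2$ vertices $x$.
So there are $O(\eta n)$ exceptional vertices, and they account for $O(\eta n\sigma)=O(s\log k)$ remaining pairs.
If $c(x)\ne u$, then at most $|W|/2$ vertices $y\in W$ have $c(y)=c(x)$.
Hence $|Y_x|\ge|W|/4-1$ when $x$ is not exceptional, and such vertices account for at most
\[
e|W|\,\sigma\exp\left(-\frac{(k-2)|W|}{4n}\right)\le\frac{4n\sigma}{k-2}=O(s)
\]
remaining pairs. Adding all these counts and dividing by $k$ proves the theorem.
\end{proof}

\end{document}
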